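\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}^n}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\M}{\overline{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\V}{\bar{\mathcal{V}}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{One-Nodal Rational Curves in Projective Spaces\\
via an Exponential Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

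\begin{abstract}
\noindent
We give a short algebraic proof of Zinger's formula for the number of
one-nodal rational curves that meet general constraints in $\Pn$.
The argument stays in genus zero and obtains the correction term of the
formula as a coefficient of a logarithm.
\end{abstract}

\tableofcontents

\section{Introduction}

Counting the curves in a projective space that meet a given collection of
subvarieties is a classical problem. For rational curves it was solved by
the recursion of \cite{KM} and \cite{RT}. If $n\ge3$, a general rational
curve in $\Pn$ is smooth, and having a node imposes $n-2$ conditions.
The nodal curves were counted by Zinger in \cite{Z1}. The purpose of this
paper is to give a short proof of his result.

\begin{thm}[Zinger]\label{main}
Let $n\ge3$ and $d\ge1$. Let $\mu=(\mu_1,\ldots,\mu_N)$ be proper
subvarieties of $\Pn$ in general position, with
\begin{equation}\label{codim}
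\codim\mu\equiv\sum_{l=1}^N(\codim_{\bC}\mu_l-1)=d(n+1)-1.
\end{equation}
The number of degree-$d$ rational curves with a simple node that meet
$\mu_1,\ldots,\mu_N$ is
\begin{gather*}
n_d^{(1)}(\mu)=\frac12\big(\RT_{1,d}(\mu_1;\mu_2,\ldots,\mu_N)-CR_1(\mu)\big),
\qquad\text{where}\\
CR_1(\mu)=\sum_{k=1}^{2k\le n+1}(-1)^{k-1}(k-1)!
\sum_{l=0}^{n+1-2k}\binom{n+1}{l}
\big\langle a^l\eta_{n+1-2k-l},[\V_k(\mu)]\big\rangle .
\end{gather*}
\end{thm}

\begin{center}
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
$d$&$\RT_{1,d}$&$\langle a^2,\V_1\rangle$&$\langle a\eta_1,\V_1\rangle$&
$\langle \eta_2,\V_1\rangle$&$\langle1,\V_2\rangle$&$n_d^{(1)}$\\
\hline
1&4&2&$-2$&0&0&0\\
2&368&92&24&$-140$&140&0\\
3&480,960&80,160&54,240&$-121{,}440$&121,440&12,960\\
\hline
\end{tabular}
\end{center}

\noindent
The table illustrates the theorem for $4d-1$ lines in $\bP^3$. Its last
entry is the classical number of nodal plane cubics meeting eleven lines.

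General position means that each $\mu_l$ is moved by a general element of
$PGL_{n+1}$. As usual, a curve is counted together with a choice of a
point $y_l$ at which it meets $\mu_l$, for each $l$. This choice is unique
unless $\mu_l$ is a hypersurface.

The number $\RT_{1,d}$ is the genus-one invariant of Ruan and Tian.
Their composition law \cite{RT}, recalled in the appendix of \cite{I},
expresses it through the genus-zero invariants of $\Pn$:
\begin{equation}\label{rt}
\RT_{1,d}(\mu_1;\mu_2,\ldots,\mu_N)=\sum_{i+j=n}
\int_{\M_{0,N+2}(\Pn,d)}\ev_{N+1}^*H^i\,\ev_{N+2}^*H^j
\prod_{l=1}^N\ev_l^*[\mu_l],
\end{equation}
where $H$ is the hyperplane class. We use nothing else about this invariant.

A point of $\V_k(\mu)$ is an unordered $k$-tuple of genus-zero stable maps
of positive degrees adding up to $d$. The $i$-th map has a special marked
point $x_i$, and $x_1,\ldots,x_k$ have a common image in $\Pn$. Further
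marked points $y_1,\ldots,y_N$ are distributed among the $k$ domains, and
$y_l$ is sent to $\mu_l$. This space has complex dimension $n+1-2k$.
The class $a$ is the pullback of $H$ by evaluation at the special points.
Let $\psi_i$ be the first Chern class of the cotangent line at $x_i$, taken
after forgetting $y_1,\ldots,y_N$ and stabilizing. The classes $\eta_l$,
of complex degree $l$, are defined by
\[
\sum_{l\ge0}\eta_l=\prod_{i=1}^k\frac1{1-\psi_i}.
\]
All terms in Theorem~\ref{main} are computable: \eqref{rt} by the recursion
of \cite{KM,RT}, and the numbers on $\V_k(\mu)$ by the algorithm of
\cite[Subsection~5.7]{Z2}.

The proof in \cite{Z1} passes through genus one. A degeneration argument
extending \cite{P} equates $n_d^{(1)}(\mu)$ with a count of elliptic curves
of fixed $j$-invariant. The gluing analysis of Ionel \cite{I} expresses the
difference between $\RT_{1,d}$ and twice that count as the number of zeros
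of an affine bundle map. The zeros are counted with the estimates and the
theory of local contributions of \cite{Z2}. This leads to a tree of
auxiliary problems and then to a two-index recursion, whose solution gives
the coefficients $(-1)^{k-1}(k-1)!$.

The proof below needs none of these steps. We blow up $\M_{0,1}(\Pn,d)$
once, so as to record the limits of the tangent line at the marked point.
A double point formula identifies $\RT_{1,d}-2n_d^{(1)}(\mu)$ with a
Segre number of the blowup; see Proposition~\ref{double}. The exceptional
divisor is built from products of the same blowups in lower degrees.
Since Segre classes are multiplicative, their generating series $S$ and the
generating series $J$ of the powers of $\psi$ satisfy
\[
J=e^S.
\]
The expression for $CR_1(\mu)$ is the Taylor expansion of $S=\log J$; see
Proposition~\ref{cr}. The only local input is the partial fraction
decomposition of a rational function.

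Several ingredients come from earlier work. Ran \cite{R} counts the
one-nodal curves in $\bP^3$ by a double point formula, and
Section~\ref{comparison} follows the same plan for all $n$. The correction
term in Proposition~\ref{double} has the shape found by Ionel
\cite[Theorem~0.1]{I} for elliptic curves. She proposed resolving the
tangent line by a sequence of blowups, and sequences of this kind are
constructed by Vakil and Zinger \cite{VZ}. Nguyen \cite{N} gives algebraic
recursions for the nodal counts, which are explicit for $n\le5$. His
Section~4 describes and uses the terms with $k=2$ in our
Lemma~\ref{exceptional}. Splitting a direct image along a hyperplane section,
so that products of node-smoothing parameters appear, is a device of Hu and
Li \cite{HL}. It takes the place here of the analytic estimate for the
derivative used in \cite{Z1}. For a single blowup in place of a sequence,
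compare \cite{CMMP}. What we add is the identity $J=e^S$, together with the
observation that it and the double point formula can both be read off at
the general points of an exceptional divisor.

Theorem~\ref{main} is the combination of Propositions~\ref{cr}
and~\ref{double}. Each rests on Section~\ref{background}, and neither uses
the other.

\section{Background}\label{background}

\subsection{Intersection Theory}\label{tools}

We work over $\bC$, with rational (co)homology, and treat moduli spaces as
Deligne--Mumford stacks. Dimensions and degrees of classes are complex.
For a vector bundle $G$ on $Z$, let $p\colon\bP G\to Z$ be the bundle of
lines in $G$, let $\gamma\subset p^*G$ be the tautological line bundle, and
put $\xi=c_1(\gamma^*)$. Pullbacks are often left implicit. We use the
standard formulas
\begin{equation}\label{standard}
p_*\Big(\frac1{1-\xi}\cap[\bP G]\Big)=c(G)^{-1}\cap[Z],
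\qquad
\int_{\M_{0,k+1}}\frac1{1-\psi}=1\quad(k\ge2),
\end{equation}
where $\psi$ is the cotangent class at one marked point. See
\cite[Chapter~3]{F} for the first; the second follows from the string
equation \cite{W}.

Let $Z$ be smooth and irreducible, and let $\alpha\colon A\to G$ be a
nonzero homomorphism from a line bundle. The \emph{graph} of $\alpha$ is the
closure $\widetilde Z\subset\bP G$ of the set of lines $\im\alpha_z$ with
$\alpha_z\neq0$. It is the blowup of $Z$ along the zero scheme of $\alpha$,
and it may be singular. On $\widetilde Z$, the map $\alpha$ factors through
a homomorphism $A\to\gamma$, whose zero scheme is the exceptional divisor
$E$. If $\lambda=c_1(A^*)$, then $[E]=(\lambda-\xi)\cap[\widetilde Z]$.
Therefore
\begin{equation}\label{key}
\Big(\frac1{1-\lambda}-\frac1{1-\xi}\Big)\cap[\widetilde Z]
=\frac1{(1-\lambda)(1-\xi)}\cap[E].
\end{equation}
We apply this identity once in each of Sections~\ref{computations}
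and~\ref{comparison}.

The constraints enter through cohomology classes. Let $Z$ now be compact,
reduced, and of pure dimension. Let $\pi\colon\cU\to Z$ be a family of
possibly disconnected nodal curves, with a map $f\colon\cU\to\Pn$. Put
\[
h_l=\pi_*f^*[\mu_l],\qquad h=h_1\cdots h_N .
\]
The class $h_l$ commutes with base change, is additive when $\cU$ is a union
of subfamilies, and vanishes if $f$ is constant on the fibers.
Let $\cU^N$ be the $N$-th fiber power of $\cU$ over $Z$, and let
$Z(\mu)\subset\cU^N$ be the preimage of $\mu_1\times\cdots\times\mu_N$.
By Kleiman's transversality theorem \cite{K}, for constraints in general
position $Z(\mu)$ is empty or generically reduced of pure dimension
$\dim Z-\codim\mu$. Moreover, none of its components lies in a nowhere dense
closed subvariety of $\cU^N$ fixed in advance. In particular,
\begin{equation}\label{kleiman}
[Z(\mu)]\ \text{ pushes forward to }\ h\cap[Z].
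\end{equation}
The same holds if $\cU^N$ is replaced by a space that maps properly and
birationally onto it, such as the space in which $y_1,\ldots,y_N$ are
marked points of stable maps.

\subsection{Notation}

Let $\M_d=\M_{0,1}(\Pn,d)$ for any $d\ge1$. It is smooth, proper, and
irreducible of dimension $d(n+1)+n-2$, and the maps whose domain has exactly
$m$ nodes have codimension $m$; see \cite{FP}. We write its points as
$b=(C,x,f)$. Its universal curve is
\[
\pi\colon\cC_d=\M_{0,2}(\Pn,d)\lra\M_d,
\]
with section $x$ and universal map $f$. Let $L$ be the tangent line bundle
at $x$, and put
\[
\ev=f\circ x,\quad \psi=c_1(L^*),\quad a=\ev^*H,\quad T=\ev^*T\Pn,\quad
\Lambda=f^*\mathcal O(1)\otimes\pi^*\ev^*\mathcal O(-1).
\]
On each fiber $C$, the bundle $\Lambda$ is globally generated and
$H^1(C,\mathcal O)=0$, so $H^1(C,\Lambda(-x))=0$. Hence
\[
G_d=\big(\pi_*\Lambda(-x)\big)^*
\]
is a vector bundle of rank $d$ on $\M_d$. It comes with three homomorphisms,
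\[
\delta\colon L\lra G_d,\qquad
\sigma\colon\Lambda^*\lra\pi^*G_d,\qquad
\rho\colon G_d\lra T.
\]
The first is dual to differentiating a section at $x$. The second is dual to
evaluating a section at a point $y\in C$. For the third, identify
$T_p^*\Pn\otimes\mathcal O(1)_p$ with the space of linear forms vanishing at
$p=f(x)$; then $\rho$ is dual to pulling these forms back by $f$.
In particular,
\begin{equation}\label{rhosigma}
\rho\circ\sigma\text{ vanishes at }y\quad\Longleftrightarrow\quad f(y)=f(x).
\end{equation}

Let $\tM_d\subset\bP G_d$ be the graph of $\delta$, with exceptional
divisor $E$. Let $\tC_d\subset\bP(\pi^*G_d)$ be the graph of $\sigma$, with
exceptional divisor $F$. We also write $\pi$ for the projection
$\bP(\pi^*G_d)\to\bP G_d$. Finally, let $Y\subset\tC_d$ be the zero scheme
of $\rho|_\gamma$, which is a section of $\gamma^*\otimes T$.

\subsection{A Local Description}

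Call $b=(C,x,f)$ a \emph{ghost} if $f$ contracts the irreducible component
containing $x$. In this case, let $C_0$ be the largest connected contracted
subcurve containing $x$. The rest of $C$ consists of connected \emph{tails}
$C_1,\ldots,C_k$, attached to $C_0$ at nodes $x_1,\ldots,x_k$. Stability
gives $k\ge2$. Each $b_i=(C_i,x_i,f|_{C_i})$ is a point of some $\M_{d_i}$
and is not a ghost. A section of $\Lambda$ that vanishes at $x$ vanishes on
$C_0$, so restriction to the tails gives an isomorphism
\begin{equation}\label{split}
G_d|_b=\bigoplus_{i=1}^kG_{d_i}|_{b_i}.
\end{equation}
Let $W_b=\bigoplus_i\im\delta_{b_i}\subset G_d|_b$. By (1) below,
$\dim W_b=k$. Call the ghost $b$ a \emph{star} if $x_1,\ldots,x_k$ are the
only nodes of $C$.

\begin{prp}\label{local}
\begin{enumerate}
\item[(1)] Over the complement of the ghosts, $\delta$ has no zeros and
$\pi$ maps $F$ isomorphically onto $\tM_d$.
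\item[(2)] The fibers of $\tM_d$ and of $\pi(F)$ over a ghost $b$ lie in
$\bP W_b$.
\item[(3)] Over a neighborhood of a star $b$, the divisor $E$ is a reduced
$\bP^{k-1}$-bundle over the locus of stars. Its fiber over $b$ is $\bP W_b$.
\item[(4)] The scheme $Y$ is empty or of pure codimension $n$ in $\tC_d$.
The subset $Y^\circ\subset Y$ where $C$ is smooth and $y\ne x$ is dense in
$Y$, and $\rho|_\gamma$ vanishes transversally along it.
\end{enumerate}
\end{prp}

\begin{proof}
We first construct a chart at an arbitrary point $b=(C,x,f)$. Choose the
hyperplane at infinity of $\Pn\supset\bC^n$ so that its preimage in $C$
consists of $d$ distinct smooth points $p_1,\ldots,p_d$ other than $x$.
Let $\cU\to B$ be a versal deformation of $(C,x,p_1,\ldots,p_d)$ over a
small ball. Near a node $e$ of $C$, the smooth space $\cU$ is given by
$zz'=t_e$, and the functions $t_e$ are part of a coordinate system on $B$.
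The divisor $\{t_e=0\}$ in $\cU$ is the sum of the two sides of the node.
Let $D_e$ be the side containing the marked point $x$.

Since the sum of the two sides is principal, $D_e$ has degree $-1$ on the
component of $C$ adjacent to $e$ on the side of $x$, degree $1$ on the other
adjacent component, and degree $0$ on the rest. Sum over the nodes on the
path from $x$ to $p_j$. The degrees telescope, so the right-hand side of
\begin{equation}\label{divisor}
\operatorname{div}g_j=x-p_j+\sum_{e\text{ separates }x\text{ from }p_j}D_e
\end{equation}
has degree zero on every component of $C$. Its line bundle is thus trivial
on $C$. Since $H^1(C,\mathcal O)=0$, a trivialization extends over $\cU$
after shrinking $B$. Hence there is a meromorphic function $g_j$ on $\cU$
satisfying \eqref{divisor}.

On every fiber, $g_j$ vanishes at $x$ and has just one pole, a simple one at
$p_j$. So $1,g_1,\ldots,g_d$ is a basis of the sections of
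$\mathcal O(p_1+\cdots+p_d)$ on every fiber. A deformation of $b$ amounts to
a deformation of $(C,x,p_1,\ldots,p_d)$ together with a deformation of $n$
such sections, the affine coordinates of $f$. Thus the partial fractions
\[
f=c+\sum_{j=1}^dr_jg_j,\qquad c\in\bC^n,\quad r_j\in\bC^n-\{0\},
\]
define a submersion from $B\times\bC^n\times(\bC^n-\{0\})^d$ onto a
neighborhood of $b$ in $\M_d$. Graphs and zero schemes commute with pullback
by submersions, so we may check all four claims in this chart. Here
$\Lambda=\mathcal O(\sum p_j)$, the basis $g_1,\ldots,g_d$ identifies $G_d$
with $\bC^d$, and
\[
\delta=(dg_1|_x,\ldots,dg_d|_x),\qquad
\sigma=(g_1,\ldots,g_d),\qquad
\rho(w)=\sum_{j=1}^dw_jr_j.
\]
As a section of $\Lambda^{\oplus d}$, the map $\sigma$ does not vanish at
any $p_j$. Its zeros are therefore the common zeros of the functions $g_j$.

(1) If $b$ is not a ghost, some $p_j$ lies on the component containing $x$,
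and $\operatorname{div}g_j=x-p_j$. So $\delta\neq0$, and the zero scheme of
$\sigma$ is the Cartier divisor $x$. The line spanned by $\sigma/g_j$
extends $\im\sigma$ across this divisor, where it equals $\im\delta$.

(2) Number the poles so that, for $i\le k$, the pole $p_i$ lies on the
irreducible component of $C_i$ containing $x_i$. By \eqref{divisor}, the zero
set of $g_i$ in $C$ is the closure of $C-C_i$. Hence the zero set of $\sigma$
in $C$ lies in $C_0$. If $p_j\in C_i$, every node separating $x$ from $p_i$
also separates $x$ from $p_j$. By \eqref{divisor} again,
\begin{equation}\label{ratio}
g_j=u_jg_i,
\end{equation}
with $u_j$ holomorphic on a neighborhood of $C_0$ in $\cU$. On the compact
connected curve $C_0$, the function $u_j$ is a constant $\kappa_j$.
By \eqref{ratio}, the equation $w_j=u_j(y)w_i$ holds on the graph of
$\sigma$ near $C_0$, and $w_j=u_j(x)w_i$ holds on the graph of $\delta$.
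Both fibers in (2) thus lie in the projectivization of the $k$-dimensional
space
\[
\{w\in\bC^d:\ w_j=\kappa_jw_i\text{ whenever }p_j\in C_i\}.
\]
Differentiating the relations \eqref{ratio} along each tail at its point of
attachment shows that this space contains $W_b$. Since $\dim W_b=k$, it
equals $W_b$.

(3) If $b$ is a star and $p_j\in C_i$, then $x_i$ is the only node
separating $x$ from $p_j$. By \eqref{divisor}, $dg_j|_x$ is a unit times
$t_{x_i}$. So the zero scheme of $\delta$ is the smooth locus of stars
$t_{x_1}=\cdots=t_{x_k}=0$, and $\tM_d$ is the blowup along it. The fiber
over $b$ has dimension $k-1$, so by (2) it is all of $\bP W_b$.

(4) The map $\sigma$ does not depend on $(c,r)$. In the chart, $\tC_d$ is
therefore $\widetilde\cU\times\bC^n\times(\bC^n-\{0\})^d$, where
$\widetilde\cU\subset\cU\times\bP^{d-1}$ is the graph of $(g_1,\ldots,g_d)$.
At each point $(y,[w])$ of $\widetilde\cU$, the equation $\sum w_jr_j=0$
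imposes $n$ independent linear conditions on $r$. So $Y$ is an open subset
of a subbundle of corank $n$ in the trivial vector bundle
$\widetilde\cU\times\bC^{n(d+1)}$. The claim follows, because the points with
$C$ smooth and $y\neq x$ form a smooth dense open subset of $\widetilde\cU$.
\end{proof}

The ghosts with $k$ tails and $m$ nodes have codimension $m\ge k$ in $\M_d$,
and $m=k$ only for stars. As $b$ runs over these ghosts,
\begin{equation}\label{count}
\dim\bigcup_b\bP W_b\le\dim\M_d-1-(m-k).
\end{equation}

\section{Computation of a Segre Number}\label{computations}

\subsection{The Exceptional Divisor}

The goal of this section is the following identity.

\begin{prp}\label{cr}
Under the assumptions of Theorem~\ref{main},
\[
\int_{\tM_d}h\,\frac{(1+a)^{n+1}}{1-\xi}=CR_1(\mu).
\]
\end{prp}

We deduce it from a description of the cycle $[E]$ that holds in every
degree $d$. For an ordered tuple $\ud=(d_1,\ldots,d_k)$ of positive integers
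with sum $d$, put
\[
V_\ud=\M_{d_1}\times_{\Pn}\cdots\times_{\Pn}\M_{d_k},\qquad
\widetilde V_\ud=\tM_{d_1}\times_{\Pn}\cdots\times_{\Pn}\tM_{d_k}.
\]
The evaluation maps of the factors are $PGL_{n+1}$-equivariant, so they are
locally trivial fibrations. Both fiber products are therefore reduced and of
pure dimension $d(n+1)+n-2k$, and the tuples with smooth domains are dense
in them. Moreover, for classes $\beta_i$ on the factors,
\begin{equation}\label{product}
\ev_*\big(\beta_1\cdots\beta_k\cap[\widetilde V_\ud]\big)
=\prod_{i=1}^k\ev_*\big(\beta_i\cap[\tM_{d_i}]\big)\in H^*(\Pn),
\end{equation}
and likewise for $V_\ud$.

Let $P_\ud=\bP(\gamma_1\oplus\cdots\oplus\gamma_k)\to\widetilde V_\ud$,
where $\gamma_i\subset G_{d_i}$ is the tautological bundle of the $i$-th
factor. If $k\ge2$, attaching $k$ maps to a contracted $(k+1)$-pointed curve
defines a morphism $\M_{0,k+1}\times V_\ud\to\M_d$. As in \eqref{split}, it
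pulls $G_d$ back to $\bigoplus G_{d_i}$. The inclusions
$\gamma_i\subset G_{d_i}$ then give a morphism
\[
\iota_\ud\colon\M_{0,k+1}\times P_\ud\lra\bP G_d .
\]

\begin{lmm}\label{exceptional}
As cycles on $\bP G_d$,
\[
[E]=\sum_{k\ge2}\frac1{k!}\sum_{d_1+\cdots+d_k=d}
\iota_{\ud*}[\M_{0,k+1}\times P_\ud].
\]
\end{lmm}

\begin{proof}
The divisor $E$ has pure dimension $\dim\M_d-1$. By parts (1) and (2) of
Proposition~\ref{local} and by \eqref{count}, the part of $E$ over the stars
is dense in $E$. By part (3), it is reduced and parametrizes a star $b$
together with a point of $\bP W_b$.

In $\M_{0,k+1}\times P_\ud$, the locus where all $k+1$ curves are smooth is
open and dense. For fixed $k$, the disjoint union of these loci parametrizes
a star $b$ with $k$ tails, a point of $\bP W_b$, and an ordering of the
tails. Forgetting the ordering is a covering of degree $k!$.
\end{proof}

\subsection{Generating Series}

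We keep $\mu$ fixed and let the degree vary. Take commuting formal variables
$q,s_1,\ldots,s_N$ with $s_l^2=0$, and put $\Theta=\prod_l(1+s_lh_l)$.
The coefficient of $s_1\cdots s_N$ in $\Theta$ is $h$. On $V_\ud$, the class
$h_l$ of the union of the $k$ curves is the sum of the classes $h_l$ of the
factors. Since $s_l^2=0$, it follows that
\begin{equation}\label{theta}
\Theta=\Theta_1\cdots\Theta_k\qquad\text{on }V_\ud,
\end{equation}
where $\Theta_i$ comes from the $i$-th factor. Define two series with
coefficients in $H^*(\Pn)$ by
\[
J=1+\sum_{d\ge1}q^d\,\ev_*\Big(\frac{\Theta}{1-\psi}\cap[\M_d]\Big),\qquad
S=\sum_{d\ge1}q^d\,\ev_*\Big(\frac{\Theta}{1-\xi}\cap[\tM_d]\Big).
\]

\begin{lmm}\label{exponential}
$J=e^S$.
\end{lmm}

\begin{proof}
Apply \eqref{key} to $\alpha=\delta$, for which $\lambda=\psi$. Since
$\tM_d\to\M_d$ is birational,
\[
J-1-S=\sum_{d\ge1}q^d\,\ev_*\Big(\frac{\Theta}{(1-\psi)(1-\xi)}\cap[E]\Big).
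\]
We evaluate the right-hand side with Lemma~\ref{exceptional}. Under
$\iota_\ud$, the class $\psi$ pulls back to the class $\psi$ of
$\M_{0,k+1}$, and $\xi$ pulls back to the class $\xi$ of $P_\ud$. The class
$\Theta$ pulls back to \eqref{theta}, because the contracted curve does not
contribute to $h_l$. By the two formulas in \eqref{standard}, the cycle
$\iota_{\ud*}[\M_{0,k+1}\times P_\ud]$ contributes
\[
q^d\,\ev_*\Big(\prod_{i=1}^k\frac{\Theta_i}{1-\xi_i}\cap[\widetilde V_\ud]\Big),
\qquad\text{where }\xi_i=c_1(\gamma_i^*).
\]
By \eqref{product}, the sum of these terms over all $k$-tuples of positive
integers is $S^k$. Thus $J-1-S=\sum_{k\ge2}S^k/k!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cr}]
By Lemma~\ref{exponential},
\begin{equation}\label{log}
S=\log J=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\frac{(J-1)^k}{k!}.
\end{equation}
By \eqref{product} and \eqref{theta}, the coefficient of $q^ds_1\cdots s_N$
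in $(J-1)^k/k!$ is the left-hand side of
\[
\frac1{k!}\sum_{d_1+\cdots+d_k=d}
\ev_*\Big(h\prod_{i=1}^k\frac1{1-\psi_i}\cap[V_\ud]\Big)
=\ev_*\Big(\sum_{l\ge0}\eta_l\cap[\V_k(\mu)]\Big).
\]
The equality is \eqref{kleiman} for $Z=V_\ud$, with the factor $1/k!$
removing the ordering of the maps. Now take the coefficient of
$q^ds_1\cdots s_N$ in \eqref{log}, multiply by $(1+H)^{n+1}$, and integrate
over $\Pn$. The left-hand side gives the integral in the proposition.
Since $\dim\V_k(\mu)=n+1-2k$, the right-hand side gives $CR_1(\mu)$.
\end{proof}

\section{Comparison of $n_d^{(1)}(\mu)$ and $\RT_{1,d}$}\label{comparison}

\subsection{Summary}

It remains to establish the following double point formula.

\begin{prp}\label{double}
Under the assumptions of Theorem~\ref{main},
\[
\RT_{1,d}(\mu_1;\mu_2,\ldots,\mu_N)-2n_d^{(1)}(\mu)
=\int_{\tM_d}h\,\frac{(1+a)^{n+1}}{1-\xi}.
\]
\end{prp}

\begin{proof}
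Apply \eqref{key} to $\alpha=\sigma$, for which $\lambda=f^*H-a$.
Multiply by $h\,c(T)$ and integrate. By \eqref{codim}, the class $h$ has
degree $\dim\cC_d-n$. The degree-$n$ parts of $c(T)/(1-\lambda)$ and
$c(T)/(1-\xi)$ are $c_n(\Lambda\otimes T)$ and $c_n(\gamma^*\otimes T)$.
Therefore
\begin{equation}\label{three}
\int_{\cC_d}h\,c_n(\Lambda\otimes T)-\int_{\tC_d}h\,c_n(\gamma^*\otimes T)
=\int_F\frac{h\,c(T)}{(1-\lambda)(1-\xi)}.
\end{equation}
The Euler sequence gives
\[
c(T)=(1+a)^{n+1},\qquad c_n(\Lambda\otimes T)=\sum_{i+j=n}a^i\,f^*H^j.
\]
The space $\M_{0,N+2}(\Pn,d)$ maps birationally onto the $(N+1)$-st fiber
power of $\cC_d$ over $\M_d$. By \eqref{rt} and \eqref{kleiman}, the first
integral in \eqref{three} is thus $\RT_{1,d}(\mu_1;\mu_2,\ldots,\mu_N)$.
By Proposition~\ref{local}(4), the second is $\int_Yh$, which equals
$2n_d^{(1)}(\mu)$ by Lemma~\ref{nodal} below.

By \eqref{rhosigma}, $f(y)=f(x)$ at every point of $F$, so $\lambda$
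vanishes on $F$. The remaining classes in the third integral are pulled back
from $\bP G_d$, and $\pi_*[F]=[\tM_d]$ by Lemma~\ref{secants} below.
\end{proof}

\subsection{Dimension Counts}

\begin{lmm}\label{secants}
As cycles on $\bP G_d$, $\pi_*[F]=[\tM_d]$.
\end{lmm}

\begin{proof}
The divisor $F$ has pure dimension $\dim\M_d$. Over the complement of the
ghosts, the claim is Proposition~\ref{local}(1). A component of $F$ lying
over the ghosts has image of dimension less than $\dim\M_d$, by
Proposition~\ref{local}(2) and \eqref{count}. It pushes forward to zero.
\end{proof}

\begin{lmm}\label{nodal}
Under the assumptions of Theorem~\ref{main}, $\int_Yh=2n_d^{(1)}(\mu)$.
\end{lmm}

\begin{proof}
By Proposition~\ref{local}(4), $Y$ is empty or generically reduced of pure
dimension $\codim\mu$, and $Y^\circ$ is dense in it. By
Subsection~\ref{tools}, $\int_Yh$ counts the points of the finite reduced
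space $Y(\mu)$. These points lie over any dense open subset of $Y^\circ$
fixed in advance, and each $y_l$ differs from $x$ and $y$.

Let $\Gamma$ be $\bP^1$ with two points identified to a node. By
\eqref{rhosigma}, a point of $Y^\circ$ is a degree-$d$ map $\Gamma\to\Pn$
with an ordering $(x,y)$ of the two branches at the node. Such a map is given
by a line bundle $A$ of degree $d$ on $\Gamma$ and $n+1$ sections without
common zeros. By Riemann--Roch, $h^0(A)=d$, and $A$ is very ample if $d\ge3$.

If $d=1$, there are no such maps. If $d=2$, the image of each is a line.
No line meets all the constraints, since lines depend on $2n-2$ parameters
and $\codim\mu=2n+1$. In both cases $\int_Yh=0$. Also $n_d^{(1)}(\mu)=0$,
as lines and irreducible conics are smooth.

Suppose $d\ge3$, and embed $\Gamma$ in $\bP^{d-1}$ by $A$. Its secant lines
and embedded tangent spaces sweep out a set of dimension at most $3\le n$.
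The common zero locus of $n+1$ general linear forms misses this set, so
$n+1$ general sections of $A$ embed $\Gamma$ in $\Pn$. Thus the embeddings
form a dense open subset of $Y^\circ$, and every point of $Y(\mu)$ is an
embedding. It has no automorphisms, and its image is a degree-$d$ rational
curve that meets the constraints and whose only singularity is a simple
node. Conversely, each curve counted by $n_d^{(1)}(\mu)$, with its points
$y_l$, gives two points of $Y(\mu)$, one for each ordering of the branches.
This proves the equality.

Finally, we check that the choice of $y_l$ is unique if $\mu_l$ has
codimension $m\ge2$. The other constraints cut $Y$ down to a family of
dimension $m-1$, and the pairs of points on its curves form a space of
dimension $m+1<2m$. The group $PGL_{n+1}$ acts transitively on pairs of
distinct points of $\Pn$. By Kleiman's theorem, no curve of this family meets
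a general translate of $\mu_l$ in two distinct points.
\end{proof}

\end{document}
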